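\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\title{Quasilocal energy and optimal embeddings for surfaces of arbitrary shape at null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Wang and Yau recovered the Bondi--Sachs energy-momentum from the Wang--Yau energy of asymptotically round spheres, and solved the optimal embedding equation on these spheres by a power series. We treat surfaces with any limiting shape of positive Gauss curvature. With light cone references, the energy converges to the Bondi--Sachs energy for every shape, uniformly in the observer. For optimal embeddings the shape matters. If the limiting surface has a strictly convex shadow in the Bondi rest frame, the equation has exact solutions, and the infimum of the energy over all solutions converges to the Bondi mass. If that shadow is not convex, no family of solutions recovers the Bondi mass. This happens already in the Schwarzschild spacetime. No expansion or a priori bound is imposed on the solutions. The main tool is an integral inequality of Herglotz type.
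\end{abstract}

\section{Introduction}

In \cite{cwy}, Chen, Wang and Yau computed the limit at null infinity of the quasilocal energy of \cite{wy1,wy2}, and solved its Euler--Lagrange equation order by order. Their surfaces are asymptotically round, and their reference embeddings are assumed to be bounded perturbations of a boosted round sphere. In this article we allow other shapes, and we study all solutions of the Euler--Lagrange equation.

Consider a spacetime with Bondi--Sachs metric \cite{bvm,s}
\[
-UVdw^2-2Udwdr+\sigma_{ab}(dx^a+W^adw)(dx^b+W^bdw),\qquad \det\sigma_{ab}=r^4\det\tilde\sigma_{ab}.
\]
A tilde refers to the unit sphere $S^2\subset\R^3$. On the null hypersurface $w=c$ we assume that $r^{-2}\sigma_{ab}$, $U$, $V$ and $r^2W^a$ are smooth in $(1/r,x)$ up to $1/r=0$, with the usual expansions
\begin{equation}\label{bondi}
\begin{aligned}
\sigma_{ab}&=r^2\tilde\sigma_{ab}+rC_{ab}+O(1),& U&=1+O(r^{-2}),\\
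W^a&=\tfrac12r^{-2}\widetilde\nabla_bC^{ab}+O(r^{-3}),& V&=1-2mr^{-1}+O(r^{-2}).
\end{aligned}
\end{equation}
The shear $C_{ab}$ is trace free, and the leading term of $W^a$ is the one given by the Einstein equation. The Bondi--Sachs energy-momentum is
\[
p=\frac1{4\pi}\int_{S^2}m\,(1,x)\,dS^2\in\R^{3,1}.
\]
An \emph{observer} is a future timelike unit vector $T\in\R^{3,1}$. When $p$ is future timelike we write $p=m_BT_B$, where $m_B$ is the Bondi mass and the observer $T_B$ is the Bondi rest frame.

We study the surfaces
\[
\Sigma_s=\{w=c,\ r=sf_s(x)\},\qquad s\to\infty,
\]
where $f_s$ is smooth in $(1/s,x)$ up to $1/s=0$ and has a positive limit $f$. We call $f$ the \emph{shape}. The case $f_s=1$ is that of \cite{cwy}. After rescaling, the induced metrics converge to $f^2\tilde\sigma$, which is the metric of the section $X_\infty=f\,(1,x)$ of the light cone in $\R^{3,1}$. \emph{Throughout, $f^2\tilde\sigma$ is assumed to have positive Gauss curvature.} Up to the borderline case this is necessary. If the curvature is negative somewhere, then the mean curvature vector of $\Sigma_s$ is not spacelike for large $s$, and the energy is undefined.

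The energy $E(\Sigma,X,T)$ of a surface with metric $\sigma$ depends on an isometric embedding $X:\Sigma\to\R^{3,1}$ and an observer $T$. The \emph{shadow} is the projection of $X(\Sigma)$ to $T^\perp$. Its metric is $\hat\sigma=\sigma+d\tau^2$, where $\tau=-\langle X,T\rangle$. If $\hat\sigma$ has positive Gauss curvature, the shadow is \emph{strictly convex}, and the energy is a functional $E(\Sigma,\tau)$ of $\tau$ alone. A \emph{solution of the optimal embedding equation} is a smooth $\tau$ with strictly convex shadow which is a critical point of this functional.

We first show in Theorem \ref{energy} that, for every shape, the isometric embeddings $X_s$ of $\Sigma_s$ into the light cone satisfy
\[
|E(\Sigma_s,X_s,T)+\langle p,T\rangle|\le CT^0/s\qquad\text{for all observers }T.
\]
For the optimal embedding equation, suppose $p$ is future timelike. Let $\C(f)$ be the set of observers for which the shadow of $X_\infty$ has nonnegative Gauss curvature, and put
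\begin{equation}\label{mf}
\mathfrak m(f)=\inf_{T\in\C(f)}\bigl(-\langle p,T\rangle\bigr)\in[m_B,\infty].
\end{equation}
Our main result, Theorem \ref{lower}, is that \emph{every} sequence of solutions $\tau_j$ on $\Sigma_{s_j}$, with $s_j\to\infty$, satisfies
\[
\liminf_{j\to\infty}E(\Sigma_{s_j},\tau_j)\ge\mathfrak m(f).
\]
If the energies are bounded above, then $\tau_j/s_j$ subconverges in $C^1$, modulo constants, to the time function of an observer in $\C(f)$. The leading order form of the solution, which is an ansatz in \cite{cwy}, is thus a consequence of an energy bound.

Theorem \ref{exact} gives exact solutions with energy $m_B+O(1/s)$ whenever $T_B$ sees a strictly convex shadow. Hence the infimum of the energy over all solutions tends to $m_B$ in that case, and stays strictly above $m_B$ in the limit if $T_B\notin\C(f)$. In the Schwarzschild spacetime, $\mathfrak m(f)$ takes every value in $[m_B,\infty]$.

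These results relate to earlier work as follows.

1) The light cone reference is due to Lau \cite{la}, who used it for the Brown--York energy of asymptotically round spheres. Sections of the light cone were used in \cite{ost} to test the Liu--Yau mass. For the Hawking energy, limits along non-round foliations were computed by Mars and Soria \cite{ms}. The density $\varrho$ of Section 2 is the flux function of Roesch \cite{ro}.

2) Miao, Tam and Xie \cite{mtx1} minimized over observers at spatial infinity with the embedding held fixed. Local minimizing properties are proved in \cite{mtx2,mt,cwy2,cw}, and \cite{mtx2} obtains critical points near time-symmetric ones by the implicit function theorem. The global minimizing theorem of \cite{cwy2} requires axial symmetry and a pointwise inequality between mean curvatures. Theorem \ref{lower} requires neither. It uses no energy condition and no hypersurface bounded by $\Sigma_s$.

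3) Lemma \ref{herglotz} is modelled on Herglotz's proof of the rigidity of ovaloids \cite{h}. Izmestiev \cite{iz} studies the related Hilbert--Einstein functional of a warped cone. The new point is to test the optimal embedding equation with a function built from the canonical gauge.

Two questions are left open. We do not decide the borderline case in which $T_B$ sees a convex but not strictly convex shadow. We also do not determine in general the limit of the infimum of $E(\Sigma_s,\tau)$ over all strictly convex shadows. If some observer sees a strictly convex shadow, we prove that its upper limit is at most $\mathfrak m(f)$, but we prove convergence to $\mathfrak m(f)$ only when the infimum is attained.

\section{The geometry of $\Sigma_s$ in Bondi coordinates}

Let $\Sigma$ be a spacelike sphere with Gauss curvature $K$ and spacelike mean curvature vector $H$. Let $e_3=-H/|H|$, let $e_4$ be the future unit normal orthogonal to it, and let $\alpha_H=\langle D e_3,e_4\rangle$, where $D$ is the spacetime connection. We use the data in the form
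\[
\kappa=\tfrac14|H|^2,\qquad \beta=\alpha_H+d\log|H|,\qquad \varrho=K-\kappa-\dv\beta .
\]
The null normal $L=2(e_3+e_4)/|H|$ has expansion $2$, and $D^\perp L=-\beta\otimes L$.

Put $\varepsilon=1/s$ and multiply the spacetime metric by $\varepsilon^2$. We call the resulting data $(\sigma_\varepsilon,\kappa,\beta)$ on $\Sigma_s\simeq S^2$ the \emph{rescaled data}. The forms $\beta$ and $\varrho\,d\Sigma$ are unchanged by scaling.

\begin{lemma}\label{data}
The rescaled data are smooth in $(\varepsilon,x)$ up to $\varepsilon=0$. They satisfy $\sigma_0=f^2\tilde\sigma$, $K-\kappa=O(\varepsilon)$, $\beta=O(\varepsilon)$, and
\begin{equation}\label{aspect}
\varrho\,d\Sigma=\frac{\varepsilon}{f}\Bigl(2m+\frac12\widetilde\nabla^a\widetilde\nabla^bC_{ab}\Bigr)dS^2+O(\varepsilon^2).
\end{equation}
\end{lemma}

\begin{proof}
We compute before rescaling. By the determinant condition, $L=r\partial_r$ has expansion $2$ on every section of $w=c$. We have
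\[
D_LL=(1+e)L,\qquad D_aL=(\delta_a^b+\hat\chi_a^b)\partial_b+\omega_aL,
\]
where $e=r\partial_r\log U=O(r^{-2})$ and
\[
\hat\chi_a^b=-\frac{C_a^b}{2r}+O(r^{-2}),\qquad
\omega_a=\frac{\partial_aU-\sigma_{ab}\partial_rW^b}{2U}=\frac{\widetilde\nabla^bC_{ab}}{2r}+O(r^{-2}).
\]
On a level sphere of $r$, the null normal with $\langle L,\underline L\rangle=-1$ is $\underline L=U^{-1}(\partial_w-W^a\partial_a-\frac V2\partial_r)$. Its expansion is $-\kappa^\circ$, where
\[
\kappa^\circ=\frac{V+r\widetilde\nabla_aW^a}{Ur^2};
\]
compare \cite[Lemma 1]{cwy}.

The graph $\log r=\varphi(x)$ has tangent vectors $t_a=\partial_a+\varphi_aL$ and null normal $\underline L'=\underline L+\sigma^{ab}\varphi_b\partial_a+\frac12|\nabla\varphi|^2L$. Since $\beta_a=\langle D_{t_a}L,\underline L'\rangle$ and $\kappa=\sigma^{ab}\langle D_{t_a}t_b,\underline L'\rangle$, we obtain
\begin{align*}
\beta_a&=-\omega_a+\hat\chi_a^b\varphi_b-e\varphi_a,\\
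\kappa&=\kappa^\circ-\Delta^\circ\varphi+2\hat\chi(\nabla\varphi,\nabla\varphi)-2\omega(\nabla\varphi)-e|\nabla\varphi|^2 .
\end{align*}
Here $\Delta^\circ$ is the Laplacian of the level sphere through the point. The Laplacian of the graph satisfies $\Delta\varphi=\Delta^\circ\varphi-2\hat\chi(\nabla\varphi,\nabla\varphi)$. If $K'$ is the Gauss curvature of $r^{-2}\sigma$ on the graph, then $K=r^{-2}K'-\Delta\varphi$. Hence
\[
K-\kappa=r^{-2}K'-\kappa^\circ+2\omega(\nabla\varphi)+e|\nabla\varphi|^2 .
\]
These formulas give the smoothness in $\varepsilon$.

Write $v=1/f$. Then $r^{-2}\sigma=\tilde\sigma+\varepsilon vC+O(\varepsilon^2)$, so $K'=1+\frac\varepsilon2\widetilde\nabla^a\widetilde\nabla^b(vC_{ab})+O(\varepsilon^2)$. Substituting \eqref{bondi} gives
\begin{align*}
r^2(K-\kappa)&=\varepsilon\bigl(2mv+\tfrac12C^{ab}\widetilde\nabla_a\widetilde\nabla_bv\bigr)+O(\varepsilon^2),\\
\beta_a&=\tfrac\varepsilon2\bigl(C_{ab}\widetilde\nabla^bv-v\widetilde\nabla^bC_{ab}\bigr)+O(\varepsilon^2).
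\end{align*}
As $d\Sigma=r^2dS^2$, equation \eqref{aspect} follows.
\end{proof}

We also need some facts about a section $X$ of the future light cone in $\R^{3,1}$. There $L=X$, so $\beta=0$, and the Gauss equation gives $\kappa=K$. For $Z\in\R^{3,1}$ put $\ell_Z=-\langle X,Z\rangle$. If $T$ is an observer, then $X/\ell_T$ is a round unit sphere. Thus $\ell=\ell_T$ solves $\Delta\log\ell+K=\ell^{-2}$, that is,
\begin{equation}\label{liouville}
\Delta\ell=\frac{1+|\nabla\ell|^2}{\ell}-K\ell .
\end{equation}
These are the only smooth positive solutions, since the metrics of curvature one in a conformal class differ by M\"obius transformations.

By uniformization with parameters \cite{ab}, we can write $\sigma_\varepsilon=F_\varepsilon^2\,\psi_\varepsilon^*\tilde\sigma$. The functions $F_\varepsilon$ and the diffeomorphisms $\psi_\varepsilon$ are smooth in $\varepsilon$, with $F_0=f$ and $\psi_0=\mathrm{id}$. Then
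\[
X_s=sF_\varepsilon\,(1,\psi_\varepsilon)
\]
embeds $\Sigma_s$ isometrically into the light cone. Such an embedding is unique up to a Lorentz transformation. We write $\ell^\varepsilon_Z=-\varepsilon\langle X_s,Z\rangle$, and reserve $\ell_Z=-\langle X_\infty,Z\rangle$ for $\varepsilon=0$. The function $\ell_Z/f$ is affine in $x$, so its Hessian on $S^2$ is pure trace. Therefore \eqref{aspect} gives
\begin{equation}\label{pairing}
\int\varrho\,\ell^\varepsilon_Z\,d\Sigma=-8\pi\varepsilon\langle p,Z\rangle+O(\varepsilon^2|Z|),
\end{equation}
where $|Z|$ is the Euclidean norm.

\section{Limit of quasilocal energy}

From now on integrals are over $\Sigma$ with respect to $d\Sigma$, and $N=\sqrt{1+|\nabla\tau|^2}$. The physical Hamiltonian of \cite{wy1,wy2} is
\begin{equation}\label{ham}
\int\bigl[N|H|\cosh\theta-\nabla\tau\cdot\nabla\theta-\alpha_H(\nabla\tau)\bigr],\qquad \sinh\theta=-\frac{\Delta\tau}{N|H|}.
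\end{equation}
The quantity $8\pi E(\Sigma,X,T)$ is the total mean curvature of the shadow minus \eqref{ham}. When $X(\Sigma)$ has inward spacelike mean curvature vector, this total mean curvature equals \eqref{ham} evaluated on the data of $X(\Sigma)$ \cite{wy2}.

For a positive function $k$, define
\begin{equation}\label{Phi}
\Phi_k(\tau)=\min_{G>0}\int\Bigl[\frac{N^2}{G}+kG+\Delta\tau\,\log\frac GN\Bigr].
\end{equation}
The integrand is strictly convex in $\log G$, and the minimizer $g_k$ is the positive root of
\begin{equation}\label{root}
\frac{N^2}{g_k}-kg_k=\Delta\tau .
\end{equation}
The substitution $g_\kappa=2Ne^\theta/|H|$ shows that \eqref{ham} equals $\Phi_\kappa(\tau)-\int\beta(\nabla\tau)$. For the light cone section with the same metric it equals $\Phi_K(\tau)$. Denote the difference by
\[
R(\tau)=\Phi_K(\tau)-\Phi_\kappa(\tau)+\int\beta(\nabla\tau).
\]
Using each minimizer as a competitor in the other problem, we get
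\begin{equation}\label{sandwich}
\int(K-\kappa)g_K\le\Phi_K-\Phi_\kappa\le\int(K-\kappa)g_\kappa .
\end{equation}
Put $q=\log(g_\kappa/g_K)$ and $b=g_K^2/(N^2+g_K^2)$. By \eqref{root},
\begin{equation}\label{q}
(1-b)(1-e^{-q})=b\,(K-\kappa e^q).
\end{equation}
In particular, $q$ lies between $0$ and $\log(K/\kappa)$.

\begin{theorem}\label{energy}
For every shape $f$ there is a constant $C$ such that, for all large $s$ and all observers $T$,
\[
|E(\Sigma_s,X_s,T)+\langle p,T\rangle|\le CT^0/s .
\]
If $p$ is future timelike, then $\inf_TE(\Sigma_s,X_s,T)=m_B+O(1/s)$.
\end{theorem}

\begin{proof}
In terms of the rescaled data, $8\pi\varepsilon E(\Sigma_s,X_s,T)=R(\ell_T^\varepsilon)$. For $\tau=\ell^\varepsilon_T$, equation \eqref{liouville} gives $g_K=\ell^\varepsilon_T$. By \eqref{q} and Lemma \ref{data}, $g_\kappa=(1+O(\varepsilon))\ell_T^\varepsilon$ uniformly in $T$. Hence \eqref{sandwich} yields
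\[
R(\ell^\varepsilon_T)=\int\varrho\,\ell_T^\varepsilon+O(\varepsilon^2T^0),
\]
and the first claim follows from \eqref{pairing}. For the second, note that $-\langle p,T\rangle\ge cT^0$ for some $c>0$.
\end{proof}

The embeddings into $\R^3$ used in \cite{cwy} cannot replace $X_s$ here. Let $H_0$ be the mean curvature of the embedding of $f^2\tilde\sigma$ into $\R^3$. For $T=(1,0,0,0)$ they give
\[
\frac Es\to\frac1{8\pi}\int\bigl(H_0-2\sqrt K\bigr),
\]
which is positive unless $f^2\tilde\sigma$ is round.

\section{Optimal embedding equation}

For a symmetric two-tensor $A$ let $A^*=(\tr A)\sigma-A$. Traces, determinants and derivatives are taken with respect to $\sigma$. The Gauss curvature of $\hat\sigma=\sigma+d\tau^2$ is
\begin{equation}\label{Khat}
\hat K=\frac K{N^2}+\frac{\det\nabla^2\tau}{N^4}.
\end{equation}
Suppose $K>0$. For any $\tau$, define
\[
g=g_K,\qquad \eta=g-\tau,\qquad P=\frac\sigma g-\frac{\nabla^2\tau}{N^2}.
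\]
Equations \eqref{root} and \eqref{Khat} give
\begin{equation}\label{P}
N^2P=(\nabla^2\tau+Kg\,\sigma)^*,\qquad \tr P=\frac1g+\frac{Kg}{N^2}>0,\qquad \det P=\hat K .
\end{equation}
Thus a strictly convex shadow has $P>0$, which means
\begin{equation}\label{hess}
-Kg\,\sigma<\nabla^2\tau<\frac{N^2}{g}\,\sigma .
\end{equation}

For $\sigma=\sigma_0$ and $\tau=\ell_T$ we have $g=\ell_T$. So $T\in\C(f)$ if and only if
\begin{equation}\label{convex}
\nabla^2\ell_T+K\ell_T\,\sigma_0\ge0 ,
\end{equation}
and the shadow is strictly convex if and only if the inequality is strict. The condition is linear in $T$. Hence $\C(f)$ is a closed convex subset of hyperbolic space, and
\begin{equation}\label{cosh}
\mathfrak m(f)=m_B\cosh\operatorname{dist}\bigl(T_B,\C(f)\bigr).
\end{equation}

Now let $\tau$ have strictly convex shadow, with second fundamental form $\hat h$ and total mean curvature $M(\tau)$. We write
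\[
\E^\circ=M-\Phi_K,\qquad \E=\E^\circ+R .
\]
Then $\E=8\pi E(\Sigma,\cdot)$, and $\E^\circ$ is the same functional for the light cone section with metric $\sigma$. The optimal embedding equation is $d\E=0$.

\subsection{An integral inequality}

Put
\[
I=\int\frac{|\nabla\eta|^2}{g},\qquad S=\int g .
\]

\begin{lemma}\label{herglotz}
Suppose $K>0$ and $\tau$ has strictly convex shadow. Then
\[
\E^\circ(\tau)+d\E^\circ_\tau[\eta]\ge I .
\]
\end{lemma}

\begin{proof}
Let $Q=\hat h/N$, so that $Q>0$ and $\det Q=\hat K$. In dimension two,
\[
(\hat H\hat\sigma^{ab}-\hat\sigma^{ac}\hat\sigma^{bd}\hat h_{cd})\,d\hat\Sigma=(Q^*)^{ab}\,d\Sigma .
\]
Contracting with $\hat\sigma$, and using the first variation formula in \cite[Section 6]{wy2}, we have
\[
M=\int\bigl[\tr Q+Q^*(\nabla\tau,\nabla\tau)\bigr],\qquad dM[\phi]=\int Q^*(\nabla\tau,\nabla\phi).
\]
The Codazzi equation and the relation $\hat\nabla^2\tau=N^{-2}\nabla^2\tau$ give
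\begin{equation}\label{codazzi}
\dv(Q^*\nabla\tau)=N^{-2}\,Q^*\cdot\nabla^2\tau .
\end{equation}
For positive definite tensors, $Q^*\cdot P\ge2\sqrt{\det Q\det P}$. Hence
\begin{equation}\label{Mside}
M+dM[\eta]=\int\bigl[\tr Q+Q^*(\nabla\tau,\nabla g)\bigr]=\int g\,Q^*\cdot P\ge\int2g\hat K .
\end{equation}

For $\Phi_K$, introduce the vector field $Y=N^{-2}(\nabla^2\tau)^*\nabla\tau$. Bochner's formula reads $\dv((\nabla^2\tau)^*\nabla\tau)=2\det\nabla^2\tau-K|\nabla\tau|^2$. Together with \eqref{Khat} it gives
\begin{equation}\label{divY}
\dv Y=2\hat K-K(1+N^{-2}).
\end{equation}
Since $g_k$ minimizes \eqref{Phi}, we may differentiate with $G$ fixed and find
\begin{equation}\label{dPhi}
d\Phi_k[\phi]=\int\nabla\phi\cdot\Bigl(\frac{2\nabla\tau}{g_k}-\nabla\log g_k-Y\Bigr).
\end{equation}
By \eqref{root},
\[
\nabla\tau\cdot\nabla\log N=(1-N^{-2})\Delta\tau-Y\cdot\nabla\tau=\Delta\tau-\frac1g+\frac{Kg}{N^2}-Y\cdot\nabla\tau .
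\]
Integrating the last term of \eqref{Phi} by parts, we therefore get
\begin{equation}\label{Phival}
\Phi_K=\int\Bigl[Kg(1+N^{-2})-Y\cdot\nabla\tau-\frac{\nabla\tau\cdot\nabla\eta}g\Bigr].
\end{equation}
Add \eqref{dPhi} with $k=K$ and $\phi=\eta$, and use \eqref{divY}:
\[
\Phi_K+d\Phi_K[\eta]=\int\bigl[Kg(1+N^{-2})-Y\cdot\nabla g\bigr]-I=\int2g\hat K-I .
\]
Subtracting this from \eqref{Mside} proves the lemma.
\end{proof}

For the rest of the paper we use the rescaled data with $\varepsilon$ small. Constants do not depend on $\varepsilon$ or $\tau$. Integrating \eqref{root} and using the Cauchy--Schwarz inequality, we have
\begin{equation}\label{basic}
\int\frac{N^2}g=\int Kg\le CS,\qquad c\le\int N\le CS,\qquad \int|\nabla\eta|\le\sqrt{IS}.
\end{equation}

\begin{lemma}\label{estimate}
Every solution $\tau$ of the optimal embedding equation satisfies
\[
\E(\tau)\ge\tfrac12I+\int\varrho g-C\varepsilon^2S,\qquad \E(\tau)\ge\E^\circ(\tau)-C\varepsilon S .
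\]
\end{lemma}

\begin{proof}
By \eqref{sandwich},
\begin{equation}\label{Rlow}
R\ge\int\bigl[(K-\kappa)g+\beta(\nabla\tau)\bigr]=\int\bigl[\varrho g-\beta(\nabla\eta)\bigr].
\end{equation}
The middle expression is at least $-C\varepsilon S$ by \eqref{basic}, which gives the second inequality.

By \eqref{dPhi},
\[
dR[\eta]=\int\nabla\eta\cdot\Bigl(2(1-e^{-q})\frac{\nabla\tau}g+\nabla q+\beta\Bigr).
\]
Equation \eqref{q} determines $q$ as a smooth function of $(b,K,\kappa)\in[0,1]\times(0,\infty)^2$. This function vanishes when $b=0$ and when $K=\kappa$, so it equals $b(K-\kappa)$ times a smooth function. Lemma \ref{data} then gives
\[
|q|\le C\varepsilon b,\qquad |\nabla q|\le C\varepsilon(1+|\nabla b|).
\]
Let $y=g/N$, so that $b=y^2/(1+y^2)$. Then $b|\nabla\tau|/g\le b/y\le1$. By \eqref{hess},
\[
|\nabla\log y|\le\frac{|\nabla\eta|+|\nabla\tau|}{g}+\frac{|\nabla^2\tau|}{N}\le\frac{|\nabla\eta|}g+C\Bigl(y+\frac1y\Bigr).
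\]
Since $\nabla b=2b(1-b)\nabla\log y$ and $b(1-b)(y+1/y)\le1$, we obtain $|\nabla b|\le C(1+|\nabla\eta|/g)$. Consequently
\[
|dR[\eta]|\le C\varepsilon\bigl(\sqrt{IS}+I\bigr).
\]

At a solution, $d\E[\eta]=0$. Lemma \ref{herglotz} and \eqref{Rlow} now give
\[
\E=\E^\circ+d\E^\circ[\eta]+R+dR[\eta]\ge I+\int\varrho g-C\varepsilon\bigl(\sqrt{IS}+I\bigr).
\]
The first inequality follows from Young's inequality.
\end{proof}

\subsection{Compactness of time functions}

If $I=0$, then $g$ solves \eqref{liouville}. We need a stable form of this fact in which $S$ may be unbounded.

\begin{lemma}\label{compact}
Let $\varepsilon_j\to0$, and let $\tau_j$ have strictly convex shadow for $\sigma_{\varepsilon_j}$. Add a constant to $\tau_j$ so that $\int\eta_j=0$. Suppose that
\[
I_j/S_j\to0,\qquad \limsup\E^\circ(\tau_j)/S_j\le0 .
\]
Then there is a nonzero future causal vector $Z$ satisfying \eqref{convex} such that, along a subsequence,
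\[
g_j/S_j\to\ell_Z\ \text{ in }L^1,\qquad S_j^{-2}\to-\langle Z,Z\rangle .
\]
If $Z$ is timelike, then $\tau_j/S_j\to\ell_Z$ in $C^1$.
\end{lemma}

\begin{proof}
We drop the index $j$, pass to subsequences freely, and use a bar for division by $S$. By \eqref{basic} we may assume $1/S\to\lambda\in[0,\infty)$.

\emph{Step 1. A Lipschitz bound.} By \eqref{basic}, $\bar\eta\to0$ in $W^{1,1}$. Also $\int|\nabla g|^2/g\le2I+CS$. So $\sqrt{\bar g}$ is bounded in $W^{1,2}$, and $\bar g$ is bounded in $L^4$.

Suppose a function $\phi$ satisfies $\nabla^2\phi\ge-a\sigma$, with $a\ge0$, on a small geodesic ball $B_\rho(x)$. Along a unit speed geodesic $\gamma$ from $x$,
\[
\nabla\phi(x)\cdot\gamma'(0)\le\rho^{-1}\osc_{B_\rho}\phi+\int_0^\rho a(\gamma(t))\,dt .
\]
Average over the directions within angle $\pi/3$ of $\nabla\phi(x)$ and apply H\"older's inequality. This gives
\begin{equation}\label{grad}
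|\nabla\phi(x)|\le C\bigl(\rho^{-1}\osc_{B_\rho}\phi+\rho^{1/2}\|a\|_{L^4}\bigr).
\end{equation}
By \eqref{hess} this applies to $\bar\tau$ with $a=K\bar g$. Using Morrey's inequality and \eqref{basic},
\[
\|\nabla\bar\tau\|_{L^\infty}\le C\bigl(1+\|\nabla\bar\tau\|_{L^3}\bigr)\le C\bigl(1+\|\nabla\bar\tau\|_{L^\infty}^{2/3}\bigr).
\]
Hence $\nabla\bar\tau$ is bounded.

We conclude that $\bar\tau\to\ell$ uniformly and $\bar g\to\ell$ in $L^1$, where $\ell\ge0$ is Lipschitz and $\int\ell=1$. By \eqref{hess}, $\nabla^2\ell+K\ell\sigma_0\ge0$ as a distribution. By \eqref{hess} and \eqref{basic}, $\nabla^2\bar\tau$ is bounded in $L^1$, so we may assume $\nabla\bar\tau\to\nabla\ell$ almost everywhere.

\emph{Step 2. The limit equation.} Equation \eqref{root} reads
\[
\Delta\bar\tau=\frac{S^{-2}+|\nabla\bar\tau|^2}{\bar g}-K\bar g .
\]
Fix $\delta>0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[-\delta/2,\infty)$. Then
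\[
\int\chi(\bar\eta)\frac{S^{-2}+|\nabla\bar\tau|^2}{\bar g}=\int\bigl[\chi(\bar\eta)K\bar g-\chi'(\bar\eta)\nabla\bar\eta\cdot\nabla\bar\tau\bigr]\to0 .
\]
On the set where $\ell>3\delta$ and $\bar\eta>-\delta$, eventually $\bar g\ge\delta$, and bounded convergence applies. It follows that
\begin{equation}\label{limit}
\Delta\ell=\frac{\lambda^2+|\nabla\ell|^2}\ell-K\ell\qquad\text{on }\Omega=\{\ell>0\}.
\end{equation}
Thus $\ell$ is smooth on $\Omega$. Applying \eqref{grad} to $\bar\tau-\ell$, and letting first $j\to\infty$ and then $\rho\to0$, we see that $\bar\tau\to\ell$ in $C^1_{\rm loc}(\Omega)$.

\emph{Step 3. The possible limits.} Write $\ell=fu$. Then \eqref{limit} becomes $\widetilde\Delta\log u+1=\lambda^2u^{-2}$ on $\Omega$. The functions $\max(\log u,-n)$ have Laplacian at least $-1$ on all of $S^2$. Letting $n\to\infty$, we find that $\log u\in L^1$ and that $\nu=\widetilde\Delta\log u+1$ is a nonnegative measure of mass $4\pi$.

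At a zero $x_0$ of $u$ we have $u\le C|x-x_0|$, and so $\nu(\{x_0\})\ge2\pi$. Hence $u$ has at most two zeros. If it has one or two, then $u^{-2}$ is not integrable, which forces $\lambda=0$. There are three cases.
\begin{enumerate}
\item[(a)] There is no zero. Then $\lambda>0$ and $\ell/\lambda$ solves \eqref{liouville}. So $\ell=\ell_Z$ with $\langle Z,Z\rangle=-\lambda^2$.
\item[(b)] There is one zero $x_0$. Then $\nu=4\pi\delta_{x_0}$ and $u=c(1-x\cdot x_0)$. So $\ell=\ell_Z$ with $Z$ null.
\item[(c)] There are two zeros $x_0,x_0'$. Then $u=c\sqrt{(1-x\cdot x_0)(1-x\cdot x_0')}$.
\end{enumerate}
The lemma holds in cases (a) and (b).

\emph{Step 4. Case (c) does not occur.} In this case $S\to\infty$. By \eqref{limit}, $\Delta\ell\neq0$ at the critical points of $\ell$ in $\Omega$, so they form a null set. Hence $N\to\infty$ almost everywhere, and \eqref{divY} gives
\begin{equation}\label{total}
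\int2\hat K=\int K(1+N^{-2})\to4\pi .
\end{equation}

For small $\delta$ and $0<t\le2\delta$, the set $\{\ell<t\}$ consists of two discs, and $\nabla\ell\ne0$ on their boundaries. On $\{\delta\le\ell\le2\delta\}$, Steps 1 and 2 show that $Y$ converges weakly as a measure to $(\nabla^2\ell)^*\nabla\ell/|\nabla\ell|^2$. The normal component of this field on a level curve is the geodesic curvature $k_g$ of that curve. Let $\psi$ decrease smoothly from $1$ on $[0,\delta]$ to $0$ on $[2\delta,\infty)$. By \eqref{divY}, the coarea formula and the Gauss--Bonnet theorem,
\begin{align*}
\liminf\int2\hat K\psi(\ell)&\ge\lim\int\bigl[K\psi(\ell)-Y\cdot\nabla\psi(\ell)\bigr]\\
&=-\int_\delta^{2\delta}\psi'(t)\Bigl(\int_{\ell<t}K+\int_{\ell=t}k_g\Bigr)dt=4\pi .
\end{align*}
Since $\hat K>0$ and $\delta$ is arbitrary, comparison with \eqref{total} shows that $\hat K\,d\Sigma$ concentrates at the two zeros of $\ell$. Therefore $\int\bar\tau\hat K\to0$.

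By \eqref{Phival}, \eqref{divY} and \eqref{basic},
\[
\Phi_K=\int\Bigl[2\tau\hat K+K\eta(1+N^{-2})-\frac{\nabla\tau\cdot\nabla\eta}g\Bigr]=o(S).
\]
So $M=\E^\circ+\Phi_K\le o(S)$. On the other hand, a convex surface of extrinsic diameter $d$ has $M\ge2\pi d$, and its intrinsic diameter is at most $\pi d/2$. As $\hat\sigma\ge d\tau^2$, we get $M\ge4\osc\tau\ge cS$. This is a contradiction.
\end{proof}

\subsection{A lower bound for all solutions}

\begin{theorem}\label{lower}
Suppose $p$ is future timelike. Let $s_j\to\infty$, and let $\tau_j$ be any solution of the optimal embedding equation on $\Sigma_{s_j}$. Then
\[
\liminf_{j\to\infty}E(\Sigma_{s_j},\tau_j)\ge\mathfrak m(f).
\]
If the energies are bounded above, there is $T\in\C(f)$ such that, along a subsequence and after adding constants,
\[
\tau_j/s_j\to\ell_T\ \text{ in }C^1,\qquad \liminf E(\Sigma_{s_j},\tau_j)\ge-\langle p,T\rangle .
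\]
\end{theorem}

\begin{proof}
It suffices to prove the second statement. The function $\varepsilon_j\tau_j$ solves the equation for the rescaled data, and
\[
\E(\varepsilon_j\tau_j)=8\pi\varepsilon_jE(\Sigma_{s_j},\tau_j)\le C\varepsilon_j .
\]
Since $S_j\ge c$ and $\varrho=O(\varepsilon_j)$, Lemma \ref{estimate} gives $I_j\le C\varepsilon_jS_j$ and $\E^\circ(\varepsilon_j\tau_j)\le C\varepsilon_jS_j$. So Lemma \ref{compact} applies and yields a vector $Z$. By Lemma \ref{estimate}, \eqref{aspect} and \eqref{pairing},
\[
E(\Sigma_{s_j},\tau_j)\ge\frac{S_j}{8\pi}\Bigl(\int\frac\varrho{\varepsilon_j}\frac{g_j}{S_j}-C\varepsilon_j\Bigr)=S_j\bigl(-\langle p,Z\rangle+o(1)\bigr).
\]
As $p$ is future timelike, $-\langle p,Z\rangle>0$. Hence $S_j$ is bounded and $Z$ is timelike. The vectors $S_jZ$ converge to an observer $T\in\C(f)$, which has the stated properties.
\end{proof}

\subsection{Solving the equation exactly}

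\begin{theorem}\label{exact}
Suppose $p$ is future timelike and the shadow of $X_\infty$ along $T_B$ is strictly convex. Then for all large $s$ there is a solution $\tau_s$ of the optimal embedding equation on $\Sigma_s$ with
\[
\tau_s/s=\ell_{T_B}+O(1/s)\ \text{ in }C^{4,\alpha},\qquad E(\Sigma_s,\tau_s)=m_B+O(1/s).
\]
The function $\tau_s/s$ is smooth in $1/s$ up to $0$. If the rescaled data are analytic in $\varepsilon$ with values in $C^{3,\alpha}$, it is the sum of a convergent power series in $1/s$.
\end{theorem}

\begin{proof}
We first note that, near a smooth metric of positive curvature, the map $\hat\sigma\mapsto\hat h$ is analytic from $C^{3,\alpha}$ to $C^{1,\alpha}$. Indeed, the Gauss and Codazzi equations are analytic in $(\hat\sigma,\hat h)$. Their linearization in $\hat h$ is elliptic, and it is injective by the infinitesimal rigidity of ovaloids. After projecting the equations onto its range, the implicit function theorem gives a locally unique solution, analytic in $\hat\sigma$. The second fundamental form of the Weyl embedding depends continuously on $\hat\sigma$, by \cite{n} and the Schauder estimates, so it coincides with this solution.

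Write $\E_\varepsilon$ for the functional of the rescaled data. Let $\mathcal G_\varepsilon(\tau)$ be its gradient in $L^2(\sigma_0)$. Up to the ratio of area forms, it is
\[
-\dv\Bigl(Q^*\nabla\tau-\frac{2\nabla\tau}{g_\kappa}+\nabla\log g_\kappa+Y+\beta\Bigr).
\]
This is a smooth map of $(\varepsilon,\tau)$ into $C^\alpha$, for $\tau$ near $\ell=\ell_{T_B}$ in $C^{4,\alpha}$. At $\varepsilon=0$ we have $\E_0=\E^\circ$. A surface in $\R^{3,1}$ is a critical point, with zero energy, of its own energy functional \cite[Section 4]{cwy}. So $\E_0(\ell_T)=0$ and $\mathcal G_0(\ell_T)=0$ for all observers $T$ near $T_B$.

Let $\mathcal L$ be the linearization of $\mathcal G_0$ at $\ell$. It is symmetric. By \eqref{root}, \eqref{codazzi} and \eqref{divY}, it differs from
\[
\phi\mapsto\Delta\Bigl(\frac{\Delta\phi}{N^2/\ell+K\ell}\Bigr)
\]
by a compact operator, so it is Fredholm of index zero. Its kernel contains
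\[
\mathcal K=\{a+\ell_Z:\ a\in\R,\ Z\perp T_B\}.
\]

Conversely, suppose $\mathcal L\phi=0$, and apply Lemma \ref{herglotz} to $\tau=\ell+t\phi$. We have $\E_0=O(t^3)$, $\mathcal G_0=O(t^2)$ and $\eta=O(t)$. Thus $I=O(t^3)$, and the derivative $\dot g$ at $t=0$ differs from $\phi$ by a constant. Differentiating \eqref{root} now gives
\[
\ell^2\Delta(\dot g/\ell)=-2\,\dot g/\ell .
\]
So $\dot g/\ell$ lies in the first eigenspace of the round metric $\ell^{-2}\sigma_0$, which means $\dot g=\ell_Z$ with $Z\perp T_B$. Hence $\ker\mathcal L=\mathcal K$.

By the implicit function theorem there is a smooth family $u(\varepsilon,T)\in\mathcal K^\perp$ such that $u(0,T)=0$ and $\mathcal G_\varepsilon(\ell_T+u)\in\mathcal K$. Put
\[
J(\varepsilon,T)=\frac{\E_\varepsilon\bigl(\ell_T+u(\varepsilon,T)\bigr)}{8\pi\varepsilon}.
\]
The numerator vanishes at $\varepsilon=0$, so $J$ is smooth up to $\varepsilon=0$. Both $\ell_T+u$ and $\ell_T^\varepsilon$ are within $O(\varepsilon)$ of the critical point $\ell_T$ of $\E_0$. Their values under $\E_\varepsilon$ therefore differ by $O(\varepsilon^2)$, and Theorem \ref{energy} gives $J(0,T)=-\langle p,T\rangle$. This function has a nondegenerate minimum at $T_B$. Hence $J(\varepsilon,\cdot)$ has a critical point $T_\varepsilon=T_B+O(\varepsilon)$.

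At $T_\varepsilon$, the element $\mathcal G_\varepsilon(\ell_T+u)$ of $\mathcal K$ is orthogonal to the $T$-derivatives of $\ell_T+u$. It is also orthogonal to the constants, because $\E_\varepsilon$ is unchanged by adding a constant. The projections of these functions span $\mathcal K$, so $\mathcal G_\varepsilon(\ell_T+u)=0$.

The solution is smooth by elliptic regularity, and its shadow is strictly convex for small $\varepsilon$. Multiplying it by $s$ gives $\tau_s$, whose energy is $J(\varepsilon,T_\varepsilon)=m_B+O(\varepsilon)$. For analytic data, both uses of the implicit function theorem take place in the analytic category.
\end{proof}

\subsection{Dependence on the shape}

Let $m_*(\Sigma)$ be the infimum of $E(\Sigma,\tau)$ over all solutions of the optimal embedding equation, with $m_*=\infty$ if there are none. Let $m_c(\Sigma)$ be the infimum over all $\tau$ with strictly convex shadow.

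\begin{cor}
Suppose $p$ is future timelike.
\begin{enumerate}
\item If $T_B$ sees a strictly convex shadow of $X_\infty$, then $m_*(\Sigma_s)\to m_B$. This applies in particular to the Bondi spheres $f_s=1$.
\item If $T_B\notin\C(f)$, then $\liminf m_*(\Sigma_s)\ge\mathfrak m(f)>m_B$.
\item If some observer sees a strictly convex shadow of $X_\infty$, then $\limsup m_c(\Sigma_s)\le\mathfrak m(f)$. Moreover, $m_c(\Sigma_{s_j})\to\mathfrak m(f)$ along every sequence $s_j\to\infty$ on which the infimum is attained.
\end{enumerate}
\end{cor}

\begin{proof}
The first two statements follow from Theorems \ref{lower} and \ref{exact} and from \eqref{cosh}. For $f=1$, every shadow is an ellipsoid.

In the third statement, linearity of \eqref{convex} shows that the observers with strictly convex shadow are dense in $\C(f)$. For such a $T$, the pair $(X_s,T)$ is a competitor when $s$ is large, and Theorem \ref{energy} gives the upper bound. A minimizer is a solution, so Theorem \ref{lower} gives the lower bound.
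\end{proof}

\begin{cor}
In the Schwarzschild spacetime of mass $m_B>0$, every value in $[m_B,\infty]$ equals $\mathfrak m(f)$ for some shape $f$. For some shapes, $m_*(\Sigma_s)\ge cs$ for all large $s$, where $c>0$.
\end{cor}

\begin{proof}
Here $T_B=(1,0,0,0)$. For $0<t<1$, take $f=1/v$ with
\[
v=1+\delta\,x_1x_2\log(x_1^2+x_2^2+t^2),\qquad B=\delta\,|\log t^2| .
\]
Since $\widetilde\Delta(x_1x_2)=-6x_1x_2$, the quantities $v-1$, $\widetilde\nabla v$ and $\widetilde\Delta v$ are $O(\delta)$ uniformly in $t$. Hence $K=v^2+v\widetilde\Delta v-|\widetilde\nabla v|^2>0$ for a small fixed $\delta$, while $B$ can be given any positive value. The eigenvalues of $\widetilde\nabla^2v$ are at most $B+C\delta$ in absolute value.

At the poles $(0,0,\pm1)$ we have $v=1$, $\widetilde\nabla v=0$ and $K=1$, and the eigenvalues of $\widetilde\nabla^2v$ are $B$ and $-B$. There the left side of \eqref{convex} is $T^0\tilde\sigma-(T^0\mp T^3)\widetilde\nabla^2v$. So any future causal $T$ satisfying \eqref{convex} obeys
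\begin{equation}\label{poles}
T^0\ge B\,(T^0+|T^3|).
\end{equation}

First take $B=3/4$. Then $\widetilde\nabla^2v+v\tilde\sigma>0$, so the radial graph $r=1/v$, which is the shadow along $(1,0,0,0)$, is strictly convex. Thus $\C(f)$ is nonempty. By \eqref{poles} it lies in a half-space, so the distance to $\C(f)$ takes every value in $[0,\infty)$. A Lorentz transformation $\Lambda$ preserving time orientation carries $X_\infty$ to an isometric section of the cone, and $\C(f)$ to $\Lambda\C(f)$. By \eqref{cosh}, these shapes realize every value in $[m_B,\infty)$.

Next take $B=2$. No nonzero future causal vector satisfies \eqref{poles}, so $\mathfrak m(f)=\infty$. Suppose there were solutions with $\limsup E(\Sigma_{s_j},\tau_j)/s_j\le0$ and $s_j\to\infty$. By Lemma \ref{estimate}, their rescalings would satisfy the hypotheses of Lemma \ref{compact}, which would produce such a vector. This proves the linear lower bound.
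\end{proof}

\end{document}
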